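\documentclass[12pt]{article}
\usepackage{amsmath,amsfonts,cite}
\usepackage[margin=22mm]{geometry}
\numberwithin{equation}{section}
\newcommand{\cA}{{\mathcal A}}
\newcommand{\cC}{{\mathcal C}}
\newcommand{\cK}{{\mathcal K}}
\newcommand{\cM}{{\mathcal M}}
\newcommand{\cN}{{\mathcal N}}
\newcommand{\cO}{{\mathcal O}}
\newcommand{\cR}{{\mathcal R}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\hg}{\hat\gamma}
\newcommand{\hJ}{\hat J}
\newcommand{\hU}{\hat U}
\newcommand{\hv}{\hat v}
\newcommand{\nn}{\nonumber}

\begin{document}
\title{Double trace operators and conformal manifolds\\ with dynamical gravity in the AdS/CFT correspondence}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider a holographic CFT with an arbitrary conformal manifold, described by a sigma model coupled to Einstein gravity in AdS$_{d+1}$. For every $d\ge3$ we obtain in closed form the complete tree-level anomalous dimension matrix of the double trace operators of dimension $2d$. These are the products $\cO_I\cO_J$, $\cO_IT_{ij}$ and $T_{ij}T_{kl}$ of exactly marginal operators and stress tensors. This solves the mixing problem left open by Sakai and Zenkai, who kept the bulk metric fixed. The matrix depends only on $C_T$ and the Riemann tensor of the Zamolodchikov metric, and it determines that tensor. We treat the graviton polarizations as additional moduli of a two-dimensional model, which reduces all the required four-point functions to one ordinary differential equation. Special cases reproduce the known results for the dilaton-axion system, for double stress tensors in $d=4$, and for the geon in AdS$_4$.
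\end{abstract}

\section{Introduction}

Scalar primaries $\cO_I$ of dimension $d$ in a $d$-dimensional CFT are called exactly marginal when they generate a continuous family of CFTs. This family is the conformal manifold $\cM$. It carries the Zamolodchikov metric \cite{Zam}, defined by
\begin{align}
\langle\cO_I(x)\cO_J(0)\rangle=\frac{g_{IJ}}{x^{2d}}\ .
\end{align}
The connection of $g_{IJ}$ appears in contact terms \cite{Sei,Kut}. Its curvature can be written as an integrated four-point function, or as a sum over the whole spectrum \cite{FK,BC}. In a holographic CFT, $\cM$ is the target space of massless bulk scalars without a potential \cite{BBR}.

Sakai and Zenkai \cite{SZ} studied this sigma model on a fixed AdS$_{d+1}$ with $d$ even. They recovered the expected contact terms, and proposed a relation between the bulk geometry and the anomalous dimensions of $\cO_I\cO_J$. They pointed out that the analysis is incomplete. Graviton exchange enters at the same order as the sigma model vertices. Moreover, the stress tensor also has dimension $d$, so $\cO_I\cO_J$ mixes with $T_{ij}T^{ij}$. The full matrix therefore needs $\langle\cO\cO TT\rangle$ and $\langle TTTT\rangle$, which they left for future work.

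Some entries of this matrix are known. The traceless combinations of the dilaton and axion operators in $d=4$ were treated in \cite{DMMR}. Gravitational binding energies of two scalars were computed in \cite{FS,AMP,FFK}. The mixing with double stress tensors shows up as poles of OPE coefficients at integer conformal dimension \cite{FH}. The closest work to ours is that of Karlsson, Parnachev, Prilepina and Valach \cite{KPPV} (see also \cite{HKPV}). They found the anomalous dimensions of the double stress tensors of spin $0$, $2$ and $4$ in pure gravity for $d=4$. For $d=3$, related information is contained in the frequencies of geons \cite{DHS,DS}.

In this paper we compute the whole matrix, for any $\cM$ and any $d\ge3$. The result is given in (\ref{gOT}), (\ref{g0})--(\ref{gW}) and (\ref{main}). To our knowledge, the four $TT$ entries and the $\cO T$ entry in general $d$, the mixing term in general $d$, and hence the complete matrix are new. One consequence is that for $\cO_1$ and $\cO_2$ orthogonal, the expectation value of the anomalous dimension matrix $\gamma$ in the normalized state $\cO_1\cO_2$ is
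\begin{align}
\langle\gamma\rangle_{\cO_1\cO_2}=a_d\left[K_{12}-\frac{2d(d+1)}{(d-1)^2\,C_T}\right],\qquad
a_d=\frac{d\,\Gamma(d)^3\,\Gamma(3d/2)}{\pi^d\,\Gamma(2d)\,\Gamma(d/2)^3}\ .
\label{sectional}
\end{align}
Here $K_{12}$ is the sectional curvature of $g_{IJ}$, and $C_T$ is the coefficient of the standard tensor structure in $\langle TT\rangle$.

As in \cite{KPPV}, we read off anomalous dimensions from a logarithm in a two-point function on a classical background. We differ in using a general anisotropic background with scalar hair, and in working in momentum space. The problem then becomes two-dimensional, and the constraints of gravity can be solved explicitly.

We work at tree level in the two-derivative theory, using large $C_T$ factorization and the GKP-Witten prescription \cite{GKP,W}. As in \cite{SZ}, we assume that loops do not spoil exact marginality. Double trace operators containing derivatives are not considered.

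Section 2 defines the model and relates $\gamma$ to a two-point function. Section 3 evaluates that function, extracts the spectrum and compares it with the literature. Two appendices contain the integrals and matrix identities that we use.

\section{Setup}

We set the AdS radius to one and $\alpha^2=16\pi G_N$. The Euclidean action is
\begin{align}
S=\frac1{\alpha^2}\int d^{d+1}X\sqrt{\mathsf g}\left[-R-d(d-1)+\frac12G_{IJ}(\phi)\,\partial_\mu\phi^I\partial^\mu\phi^J\right],
\label{action}
\end{align}
supplemented by the usual boundary terms. We use normal coordinates at a point $\phi_0\in\cM$, so that $G_{IJ}(\phi_0)=\delta_{IJ}$. In Fefferman-Graham gauge, $ds^2=(dz^2+h_{ij}dx^idx^j)/z^2$, we write
\begin{align}
\phi^I=\phi_0^I+j^I+\cdots+z^du^I+\cdots,\qquad
h_{ij}=\delta_{ij}+\sqrt2\left(J_{ij}+\cdots+z^dU_{ij}+\cdots\right).
\end{align}
We group these data as $\zeta=(j,J)$ and $v=(u,U)$, with $J$ and $U$ traceless and $\zeta\cdot v=j\cdot u+\tr JU$. The source $\zeta$ couples to $\cO=(\cO_I,\,T_{ij}/\sqrt2)$. The standard dictionary \cite{GKP,W,LT,dHSS} gives, up to contact terms,
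\begin{align}
\langle\cO\rangle=\frac{d}{\alpha^2}\,v\ ,\qquad
g_{IJ}=\frac{\cC_d}{\alpha^2}\,G_{IJ}\ ,\qquad
\frac{C_T}2=\frac{d+1}{d-1}\,\frac{\cC_d}{\alpha^2}\ ,\qquad
\cC_d=\frac{d\,\Gamma(d)}{\pi^{d/2}\,\Gamma(d/2)}\ .
\label{dict}
\end{align}
The sources of \cite{SZ} differ from ours by a factor of $\alpha$.

The contact terms of \cite{SZ} extend to (\ref{action}) for an elementary reason. The metric perturbation sourced by $j$ is $O(j^2)$ and first affects the on-shell action at $O(j^4)$, so the three-point function is unchanged. Also, the on-shell action with a cut-off depends on $\phi_0$ and $j$ only through their sum. Hence $\int d^dx\,\delta/\delta j^I(x)=\partial/\partial\phi_0^I$. An $m$-point function integrated over $m-3$ points is therefore the $(m-3)$th derivative of the three-point contact term, for every $m$. We now turn to separated points.

A double trace operator of dimension $2d$ is a quadratic polynomial $q(\cO)$. The dilatation operator acts on these polynomials as $2d+\gamma$, with $\gamma=O(\alpha^2)$. Let $q_\zeta(v)=(\zeta\cdot v)^2$. These polynomials span the whole space, and the OPE contains
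\begin{align}
(\zeta\cdot\cO)(x)\,(\zeta\cdot\cO)(0)\supset
q_\zeta(\cO)+\log|x|\,(\gamma q_\zeta)(\cO)\ .
\end{align}
At order $\alpha^2$ there is no other term proportional to $|x|^0\log|x|$, because the single trace operators have fixed dimension.

Take the expectation value in a smooth classical solution whose sources lie away from the origin. By factorization, the logarithmic term in the tree-level two-point function is
\begin{align}
\langle(\zeta\cdot\cO)(x)\,(\zeta\cdot\cO)(0)\rangle\supset\frac{d^2}{\alpha^4}\,(\gamma q_\zeta)(v(0))\,\log|x|\ .
\label{log}
\end{align}

This coefficient can be computed with $v$ constant. Terms that are non-analytic at $x=0$ are fixed by the expansion at large momentum $k$. The propagators carrying that momentum are exponentially small outside $z\lesssim1/k$. The background thus enters only through its near-boundary expansion, which is local in $v$, and each derivative of $v$ costs a power of $1/k$.

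By dimensional analysis, the term of order $v^2$ in the momentum space correlator is
\begin{align}
-\frac1{\alpha^2}\,k^{-d}\,\sigma(\hat k;\zeta,v)\ .
\label{sigma}
\end{align}
We will see that no $\log k$ occurs. The Fourier transform of $k^{-d}\sigma$ contains $-\Omega(2\pi)^{-d}\langle\sigma\rangle\log|x|$. Here $\Omega=2\pi^{d/2}/\Gamma(d/2)$, and $\langle\sigma\rangle$ is the average over the direction $\hat k$. Comparison with (\ref{log}) gives
\begin{align}
(\gamma q_\zeta)(v)=\frac{\alpha^2\,\Omega}{d^2(2\pi)^d}\,\langle\sigma(\hat k;\zeta,v)\rangle\ .
\label{gsigma}
\end{align}

The contact terms in the diffeomorphism and Weyl Ward identities are at most linear in one-point functions. The term (\ref{sigma}) is therefore transverse and traceless, and we may replace $J$ by its transverse traceless part $\hJ$. We write $\hat\zeta=(j,\hJ)$.

\section{Evaluation of the anomalous dimensions}

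Let $x$ be the coordinate along $k$, and let $y^a$ with $a=1,\dots,n$ be the transverse coordinates, where
\begin{align}
n=d-1\ .\nn
\end{align}
Both the background and the fluctuation are independent of $y^a$. We define $z$ by the volume element of the $y$ directions and take $x$ orthogonal to $z$, in analogy with the gauge of \cite{BR}:
\begin{align}
ds^2=\frac1{z^2}\left[\frac{dz^2}A+N^2A\,dx^2+M_{ab}\,(dy^a+\cA^a)(dy^b+\cA^b)\right],\qquad
A=1-mz^d\ .
\end{align}
Here $\det M=1$, and the $\cA^a$ are one-forms in the $(z,x)$ plane. The field $\chi=(\phi,M)$ takes values in $\cM\times SL(n)/SO(n)$, with metric
\begin{align}
|d\chi|^2=G_{IJ}\,d\phi^Id\phi^J+\tfrac12\tr(M^{-1}dM)^2\ .
\label{target}
\end{align}
Set $B=NA$ and $F^a=(d\cA^a)_{zx}$, and denote $\partial_z$ by a prime. Up to total derivatives, Kaluza-Klein reduction turns $\alpha^2S$ into the integral of
\begin{align}
nNm'+\frac{z^{1-d}}2\left[B\,|\chi'|^2+\frac{|\partial_x\chi|^2}B+\frac{F\cdot MF}N\right].
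\end{align}

The equation for $\cA^a$ says that $p=z^{1-d}N^{-1}MF$ is independent of both $z$ and $x$. These are the twist constants of \cite{Ger}. With $V(\chi)=-\frac12\,p\cdot M^{-1}p$, the remaining equations are
\begin{align}
D_z\big(z^{1-d}B\chi'\big)+D_x\big(z^{1-d}B^{-1}\partial_x\chi\big)&=z^{d-1}N\,\nabla V\ ,\label{echi}\\
n\,m'&=-\tfrac12z^{1-d}A\left(|\chi'|^2-B^{-2}|\partial_x\chi|^2\right)-z^{d-1}V\ ,\label{em}\\
n\,N'&=-\tfrac12zN\left(|\chi'|^2-B^{-2}|\partial_x\chi|^2\right),\label{eN}\\
n\,\partial_xm&=-z^{1-d}A\,\chi'\cdot\partial_x\chi\ .\label{emx}
\end{align}
Here $D$ is the covariant derivative of (\ref{target}), and (\ref{emx}) is the $zx$ Einstein equation.

\subsection{Background and fluctuations}

We split $U$ into three helicities under $O(n)$. These are the traceless part $\hU$ of $U_{ab}$, the vector $\omega_a=\sqrt2\,U_{xa}$, and the scalar $U_{xx}$. Then
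\begin{align}
\tr U^2=t+w+s\ ,\qquad t=\tr\hU^2\ ,\quad w=\omega^2\ ,\quad s=\frac dn\,U_{xx}^2\ .
\end{align}
The pair $\hv=(u,\hU)$ is a tangent vector of the target space at $(\phi_0,\mathbf 1)$. It is embedded through $\delta M=\sqrt2\,\hU$, so its norm is $|\hv|^2=u^2+t$.

Consider the $x$-independent solution with $N(0)=1$ and $m(0)=\mu$. Its Fefferman-Graham coordinate is $z(1+\mu z^d/2d+\cdots)$, which gives $h_{xx}=1-(n/d)\mu z^d+\cdots$. Matching to $v$ yields
\begin{align}
\chi'=d\,z^{d-1}\hv+O(v^2)\ ,\qquad p=d\,\omega\ ,\qquad \mu^2=\frac{2d}n\,s\ .
\end{align}
To second order in $v$, equations (\ref{em}) and (\ref{eN}) integrate to
\begin{align}
m=\mu-\frac d{2n}\left(|\hv|^2-w\right)z^d\ ,\qquad N=1-\frac d{4n}|\hv|^2z^{2d}\ .\nn
\end{align}
It follows that
\begin{align}
B=1-\mu z^d+B_2z^{2d}\ ,\qquad B_2=\frac d{4n}\left(|\hv|^2-2w\right).
\end{align}

Now add a fluctuation $\delta\chi=\xi(z)e^{ikx}$ with $\xi(0)=\hat\zeta$. We expand $\xi$ in a frame that is parallel along the background. Since $k\ne0$, we have $\delta p=0$. To first order in $v$, equations (\ref{emx}) and (\ref{eN}) give
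\begin{align}
\delta m=-\frac dn\,\hv\cdot\xi\ ,\qquad \delta N'=-\frac dn\,z^d\,\hv\cdot\xi'\ .\nn
\end{align}
The variation $\delta B=\delta N-z^d\delta m$ therefore satisfies
\begin{align}
\delta B'=\frac{d^2}n\,z^{d-1}\,\hv\cdot\xi\ .
\end{align}
If $\xi$ decays at large $z$, then $\delta N$ and $\delta\cA$ tend to constants. These can be removed in the interior by transformations of $x$ and $y^a$, so the fluctuation is regular.

In the variation of (\ref{echi}), $\delta B$ enters at order $v^2$ only through the term $d\,\hv\,\delta B'$. The metric fluctuation is thereby eliminated. To second order in $v$ we are left with
\begin{align}
\big(z^{1-d}B\,\xi'\big)'-\frac{k^2z^{1-d}}B\,\xi&=z^{d-1}\,W\xi\ ,\label{ode}\\
W\xi&=-d^2R(\xi,\hv)\hv-\frac{d^3}n\,\hv\,(\hv\cdot\xi)+(\nabla\nabla V)\,\xi\ .\nn
\end{align}
Here $R$ is the curvature of (\ref{target}), which appears as in the Jacobi equation. Our sign convention is that $R_{1212}$ is the sectional curvature.

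For the metric $\tr(M^{-1}dM)^2$, the curvature of the symmetric space at $M=\mathbf 1$ is $R(X,Y)Z=-\frac14[[X,Y],Z]$. Its geodesics through $\mathbf 1$ are matrix exponentials, which gives the Hessian of $V$. Including the normalization in (\ref{target}), we find
\begin{align}
\frac{\hat\zeta\cdot W\hat\zeta}{d^2}=-R_{IKJL}\,j^Iu^Kj^Ju^L+\cK-\frac dn\,(\hat\zeta\cdot\hv)^2-\omega\cdot\hJ^2\omega\ ,
\label{W}
\end{align}
where $R_{IKJL}$ is the Riemann tensor of $G_{IJ}$ and
\begin{align}
\cK=\tr\hJ^2\hU^2-\tr\hJ\hU\hJ\hU=\tfrac12\big\|[\hJ,\hU]\big\|^2\ .\nn
\end{align}

\subsection{Quadratic terms in $v$}

Set $k=1$ and $L=\partial_zz^{1-d}\partial_z-z^{1-d}$. The decaying solution of $Lf=0$ with $f(0)=1$ is
\begin{align}
f=\frac{z^{d/2}K_{d/2}(z)}{2^{d/2-1}\,\Gamma(d/2)}\ .\nn
\end{align}
We expand $\xi=(f+\mu f_1)\hat\zeta+\xi_2$, where $\xi_2=O(v^2)$. At first order, (\ref{ode}) reads
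\begin{align}
Lf_1=(zf')'+zf=2zf+df'\ .\nn
\end{align}
The solution that vanishes at both ends has a closed form for every $d$ (see appendix A):
\begin{align}
f_1=\frac1{d+1}\left(z^{d+1}f'-\frac n2\,z^df\right).
\label{f1}
\end{align}
At second order we have
\begin{align}
L\xi_2=z^{d-1}fW\hat\zeta-B_2\left[(z^{d+1}f')'+z^{d+1}f\right]\hat\zeta
+\mu^2\left[z^{d+1}f+(zf_1')'+zf_1\right]\hat\zeta\ .
\label{xi2}
\end{align}

Write $\xi_2=\rho z^d+\cdots$ near the boundary. In passing to Fefferman-Graham gauge and to the coordinate frame, each power of $v$ is accompanied by $z^d$. These changes therefore do not affect the coefficient of $v^2z^d$, and (\ref{dict}) and (\ref{sigma}) give $\sigma=-d\,\hat\zeta\cdot\rho$. Green's identity gives $\int_0^\infty dz\,fL\xi_2=-d\rho$.

We insert (\ref{xi2}) and integrate by parts. In terms of the convergent integrals
\begin{align}
I=\int_0^\infty dz\,z^{d-1}f^2\ ,\qquad X=\int_0^\infty dz\,z^{d+1}f^2\ ,\qquad Y=\int_0^\infty dz\,z^{d+1}f'^2\ ,\nn
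\end{align}
the result is
\begin{align}
\sigma&=I\,\hat\zeta\cdot W\hat\zeta+|\hat\zeta|^2\left[B_2(Y-X)+\mu^2\Big(X+\int_0^\infty dz\,f_1(2zf+df')\Big)\right]\nn\\
&=I\left\{\hat\zeta\cdot W\hat\zeta-\frac{d^2n}{2d+1}\,|\hat\zeta|^2\left[B_2+\frac{2d-1}{4(d+1)}\,\mu^2\right]\right\}.
\end{align}
The second line uses (\ref{XY}) and (\ref{mu2}).

Substituting this and (\ref{W}) into (\ref{gsigma}), we arrive at one formula for the entire matrix:
\begin{align}
(\gamma q_\zeta)(v)&=\cN\,\langle\Phi\rangle\ ,\nn\\
\Phi&=-R_{IKJL}\,j^Iu^Kj^Ju^L+\cK-\frac dn\big(j\cdot u+\tr\hJ\hU\big)^2-\omega\cdot\hJ^2\omega\nn\\
&\quad-c\,\big(j^2+\tr\hJ^2\big)\big(u^2+t-2w+\eta s\big)\ .
\label{master}
\end{align}
The constants are
\begin{align}
c=\frac d{4(2d+1)}\ ,\qquad \eta=\frac{2(2d-1)}{d+1}\ ,\qquad
\cN=\frac{\alpha^2\,\Omega\,I}{(2\pi)^d}=\frac{\alpha^2a_d}{\cC_d}=\frac{2(d+1)}{d-1}\,\frac{a_d}{C_T}\ ,
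\label{const}
\end{align}
with $a_d$ as in (\ref{sectional}). We write $\hg=\gamma/\cN$. It remains to average over $\hat k$.

\subsection{Operators containing $\cO_I$}

Let $D_m=(m+2)(m-1)/2$ be the number of traceless symmetric $m\times m$ matrices. The three helicities have dimensions $D_n$, $n$ and $1$. By Schur's lemma, the average of each helicity projector is its dimension divided by $D_d$. Therefore
\begin{align}
\langle\tr\hJ\hU\rangle=\frac{D_n}{D_d}\tr JU\ ,\qquad
\langle t-2w+\eta s\rangle=\frac{D_n-2n+\eta}{D_d}\tr U^2=\frac{(d-1)(d-2)}{(d+1)(d+2)}\tr U^2\ .
\label{avg}
\end{align}

The terms of (\ref{master}) that are bilinear in $j$ and $J$ show that $\cO_IT_{ij}$ does not mix. Its anomalous dimension is independent of $\cM$:
\begin{align}
\boxed{\ \hg_{\cO T}=-\frac dn\,\frac{D_n}{D_d}=-\frac{d(d+1)(d-2)}{(d-1)^2(d+2)}\ .\ }
\label{gOT}
\end{align}

Next take the terms quadratic in $j$. For a symmetric tensor $H$, define $(\cR H)_{KL}=-R_{IKJL}H^{IJ}$. Then
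\begin{align}
\hg\,(u\cdot Hu)=u\cdot\Big(\cR H-\frac dnH\Big)u-c\,\tr H\left[u^2+\frac{(d-1)(d-2)}{(d+1)(d+2)}\tr U^2\right].
\label{OO}
\end{align}
Finally, we set $j=0$ and sum $J$ over an orthonormal basis. This gives
\begin{align}
\hg\,(\tr U^2)=\hg_0\tr U^2-c\,D_n\,u^2\ ,
\label{TT}
\end{align}
where $\hg_0$ is computed below. The traceless $TT$ operators do not mix with $u^Iu^J$.

By (\ref{dict}), the ratio of the norms of the operators $\tr U^2$ and $u\cdot Hu$ is $\frac{d+1}{d-1}(D_d/\tr H^2)^{1/2}$. In an orthonormal basis with $\tr H^2=1$, both (\ref{OO}) and (\ref{TT}) then give the off-diagonal element $-\nu\tr H$, with
\begin{align}
\nu=c\,(d-2)\sqrt{\frac{d-1}{2(d+2)}}\ .
\label{nu}
\end{align}
This Hermiticity was not imposed. It tests the coefficients of $t$, $w$ and $s$ in (\ref{master}), which have different origins.

\subsection{Double stress tensors}

Now set $j=u=0$. Under $O(d)$, the quadratic polynomials in $U$ decompose into spins $0$, $2$ and $4$ and the Weyl-like representation $[2,2]$. Each occurs once, with dimensions
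\begin{align}
1\ ,\qquad D_d\ ,\qquad \frac{d(d^2-1)(d+6)}{24}\ ,\qquad \frac{d(d+1)(d+2)(d-3)}{12}\ .
\label{dims}
\end{align}
We identify a polynomial $q=q_{\alpha\beta}U_\alpha U_\beta$, written in orthonormal components, with the symmetric tensor $q_{\alpha\beta}$. Let $\Phi[q]$ be the result of replacing both $J_\alpha J_\beta$ and $U_\alpha U_\beta$ in $\Phi$ by $q_{\alpha\beta}$. By Schur's lemma, the eigenvalue on a representation is the mean of $\Phi[q]$ over an orthonormal basis of that representation, at any fixed $\hat k$.

Summing $U$ over an orthonormal basis of the tensor, vector or scalar helicity turns $\Phi$ into $\tau\tr\hJ^2$. Using appendix B, the three coefficients are
\begin{align}
\tau_t=\frac n2-\frac dn-cD_n\ ,\qquad \tau_v=-1+2cn\ ,\qquad \tau_s=-c\eta\ .
\end{align}

\paragraph{Spin 0.} Here $q=\tr U^2/\sqrt{D_d}$, so $\hg_0=(D_n/D_d)(\tau_t+\tau_v+\tau_s)$. This evaluates to
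\begin{align}
\boxed{\ \hg_0=-\frac{(d-2)\,(d^5-13d^4+45d^3+37d^2-10d-12)}{8(d-1)^2(d+2)(2d+1)}\ .\ }
\label{g0}
\end{align}

\paragraph{Spin 2.} Here $q=\tr(SU^2)/\sqrt{\lambda_d}$, where $S$ is a traceless symmetric matrix of unit norm and $\lambda_m=(m+4)(m-2)/4m$. We choose $S$ of definite helicity.

For vector helicity, $\tr S\hJ^2=0$ and there is no contribution.

For each of the $D_n$ tensor helicities, $\tr SU^2=\tr S\hU^2+\frac12\,\omega\cdot S\omega$, up to products of different helicities, which $\Phi$ does not contain. The term proportional to $c$ drops out because $S$ is traceless. Appendix B then gives
\begin{align}
\lambda_d\,\Phi[q]=\lambda_n\left(\frac n4-\frac dn-\frac12\right)=\frac{(d^2-9)(d^2-8d+3)}{16n^2}\ .\nn
\end{align}

For scalar helicity, $\tr SU^2=(nd)^{-1/2}\left[-t+(d-2)(w/2+s)\right]$, and so
\begin{align}
\lambda_d\,\Phi[q]=\frac{D_n}{nd}\left[\tau_t-(d-2)\Big(\frac{\tau_v}2+\tau_s\Big)\right]
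=\frac{D_n}{nd}\left[\frac{(2d-1)(d-3)}{2n}-\frac{3c\,(d-2)n^2}{2(d+1)}\right].\nn
\end{align}
Adding the contributions and dividing by $D_d$, we obtain
\begin{align}
\boxed{\ \hg_2=\frac1{(d+2)(d+4)}\left[\frac{(d+1)(d-3)(d^4-5d^3-21d^2+25d-8)}{4(d-1)^3}-\frac{3d(d-2)}{2(2d+1)}\right].\ }
\label{g2}
\end{align}

\paragraph{Spin 4.} In this case it is simpler to average directly. Take $J=\epsilon\epsilon$ and $U=\bar\epsilon\bar\epsilon$, with $\epsilon^2=0$ and $\epsilon\cdot\bar\epsilon=1$. Then $q_\zeta$ has pure spin $4$, and $\hg_4=\langle\Phi\rangle$.

Let $\theta=|\epsilon\cdot\hat k|^2$ and $\beta=(d-2)/(d-1)$, and let $e$ be the transverse part of $\epsilon$. We have $\hJ=ee+(\epsilon\cdot\hat k)^2\,\mathbf 1_n/n$ and $\omega=\sqrt2\,(\bar\epsilon\cdot\hat k)\,\bar e$, and $\hU$ is the conjugate of $\hJ$. It follows that
\begin{align}
\tr\hJ\hU&=(1-\theta)^2-\frac{\theta^2}n\ , &
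\omega\cdot\hJ^2\omega&=-\frac{2(n-2)}n\,\theta^2(1-\theta)^2-\frac{2\theta^4}{n^2}\ ,\nn\\
\cK&=(1-\theta)^2(2\theta-1)\ , &
(t-2w+\eta s)\tr\hJ^2&=\frac{3\beta(3d+2)}{d+1}\,\theta^4\ .\nn
\end{align}
These combine into
\begin{align}
\Phi=\frac{(2d-1)(4\theta-1)}n+\frac{(1+10d-9d^2)\,\theta^2+(2d^2+4d-10)\,\theta^3}{n^2}
+\beta\left[\beta^2-\frac{3c(3d+2)}{d+1}\right]\theta^4\ .\nn
\end{align}
The moments on the sphere are $\langle\theta^l\rangle=l!/[d(d+2)\cdots(d+2l-2)]$. Hence
\begin{align}
\boxed{\ \hg_4=-\frac{d-2}{d(d-1)(d+2)(d+4)(d+6)}\left[\frac{P(d)}{(d-1)^2}+\frac{18d(3d+2)}{(d+1)(2d+1)}\right],\ }
\label{g4}
\end{align}
where $P(d)=2d^6+15d^5+4d^4-67d^3+60d^2-2d-36$.

\paragraph{The representation $[2,2]$.} We use the trace of $\hg$ over all four representations. Only the part of $\Phi$ in which $U$ has tensor helicity contributes to it. With (\ref{trK}) and $D_n+1=nd/2$,
\begin{align}
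\operatorname{Tr}\hg=-\frac{nD_n}4-\frac dn\,\frac{D_n(D_n+1)}2-cD_n=-D_n\left(\frac{d^2+d-1}4+c\right).
\label{trace}
\end{align}
We subtract (\ref{g0}), (\ref{g2}) and (\ref{g4}), weighted by the dimensions (\ref{dims}). The terms containing $1/(2d+1)$ cancel, and the remainder is
\begin{align}
-\frac{(d+1)(d-3)(d^4-2d^3-6d^2-8d+7)}{24(d-1)^2}\ .\nn
\end{align}
It vanishes at $d=3$, as it must, since $[2,2]$ is absent there. For $d\ge4$, dividing by the dimension gives
\begin{align}
\boxed{\ \hg_{[2,2]}=-\frac{d^4-2d^3-6d^2-8d+7}{2d(d-1)^2(d+2)}\ .\ }
\label{gW}
\end{align}

\subsection{Scalar operators and the geometry of $\cM$}

We can now assemble the scalar sector. It is the direct sum of the symmetric tensors $H^{IJ}$, with norm $\tr H^2$, and the normalized operator $T_{ij}T^{ij}$. Let $|\delta\rangle$ denote the tensor $\delta^{IJ}$. Equations (\ref{OO})--(\ref{nu}) give
\begin{align}
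\boxed{\ \gamma=\cN\begin{pmatrix}\ \cR-\dfrac d{d-1}-c\,|\delta\rangle\langle\delta| & -\nu\,|\delta\rangle\ \\[3mm] -\nu\,\langle\delta| & \hg_0\end{pmatrix}.\ }
\label{main}
\end{align}
The eigenvectors are the leading OPE coefficients that \cite{SZ} set out to relate to the geometry. We draw three consequences.

First, take $H=(e_1e_2+e_2e_1)/\sqrt2$ with $e_1$ and $e_2$ orthonormal. Then $\tr H=0$ and $\langle H|\cR|H\rangle=R_{1212}$. By (\ref{dict}), $R_{1212}=\cC_dK_{12}/\alpha^2$, and (\ref{sectional}) follows. Sectional curvatures determine the Riemann tensor. The curvature of the Zamolodchikov metric can therefore be reconstructed from $C_T$ and the matrix $\gamma$ at dimension $2d$ alone.

Second, $\hg_0<0$ for all $d\ge3$. Indeed, the quintic in (\ref{g0}) equals $d^3(d^2-13d+45)+(37d^2-10d-12)$, and both terms are positive. Since $\nu\ne0$, the variational principle shows that some scalar operator always has $\gamma<\cN\hg_0<0$, whatever the geometry of $\cM$.

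Third, $\cR|\delta\rangle$ is minus the Ricci tensor. The traceless operators therefore decouple from the singlets exactly when the Ricci tensor at $\phi_0$ is proportional to the metric. If $R_{IJ}=\Lambda G_{IJ}$ and $r=\dim\cM$, the two singlet eigenvalues are
\begin{align}
\hg_\pm=\frac{b+\hg_0}2\pm\sqrt{\frac{(b-\hg_0)^2}4+r\nu^2}\ ,\qquad b=-\Lambda-\frac d{d-1}-cr\ .
\label{pm}
\end{align}

Our result also corrects the non-gravitational part of \cite{SZ}. Section 3.3 of that paper expresses $\gamma$ through a combination $\cA_{IKJL}-5\mathcal B_{IKJL}$ of derivatives of $G_{IJ}$, which is not a tensor. For the flat one-dimensional metric $G=1+a\phi^2$ it equals $-36a$ at $\phi=0$, although the scalar is then a free field in AdS. In (\ref{main}) it is replaced by the covariant operator $\cR$.

\subsection{Comparison with known results}

In the two lowest dimensions our formulae give
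\begin{align}
\renewcommand{\arraystretch}{1.5}
\begin{array}{c|c|ccccc}
d&\cN&\hg_0&\hg_2&\hg_4&\hg_{[2,2]}&\hg_{\cO T}\\ \hline
3&\frac{14G_N}{\pi}&-\frac{87}{140}&-\frac9{490}&-\frac{4901}{8820}&\text{absent}&-\frac35\\
4&\frac{480}{7\pi^4C_T}&-\frac{31}{54}&-\frac{421}{1296}&-\frac{991}{1200}&-\frac7{432}&-\frac{20}{27}
\end{array}\nn
\end{align}
Three earlier computations, made by different methods, provide checks.

\paragraph{Pure gravity in $d=4$.} Without scalars, the table gives
\begin{align}
\pi^4C_T\,(\gamma_0,\gamma_2,\gamma_4)=\left(-\frac{2480}{63},\,-\frac{4210}{189},\,-\frac{1982}{35}\right).\nn
\end{align}
These are the values of \cite{KPPV}.

\paragraph{The geon in AdS$_4$.} Put $l\gg1$ gravitons in the lowest mode, with maximal angular momentum. The total angular momentum is $\mathcal J=2l$, and every pair has spin $4$. The energy is then $3l+\gamma_4l^2/2$, which for $G_N=1$ is
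\begin{align}
E=\frac{3\mathcal J}2\left(1-\frac{4901\,\mathcal J}{7560\,\pi}\right).\nn
\end{align}
This is equation (11) of \cite{DHS}, where it was found by nonlinear perturbation theory in global AdS.

\paragraph{The dilaton-axion system.} Here $d=4$, $r=2$ and $R_{1212}=\Lambda=-1$. For gauge group $SU(N_c)$ we have $\alpha^2=8\pi^2/N_c^2$, so $\cN=48/(7N_c^2)$. The two traceless operators have
\begin{align}
\gamma=\cN\left(-1-\frac43\right)=-\frac{16}{N_c^2}\ ,\nn
\end{align}
in agreement with \cite{DMMR}. For the singlets, (\ref{pm}) gives the further values $\hg_+=-11/27$ and $\hg_-=-13/18$. These refer to the model (\ref{action}). In the full super Yang-Mills theory, additional light fields enlarge the singlet block.

\appendix
\section{Bessel integrals}

The function $f$ obeys $f''=nf'/z+f$. This implies
\begin{align}
z^{d-1}L(z^df)=2d\,z^{d-1}f'\ ,\qquad
z^{d-1}L(z^{d+1}f')=2d^2z^{d-1}f'+2(d+1)z^df\ ,\nn
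\end{align}
from which (\ref{f1}) follows.

The standard integral
\begin{align}
\int_0^\infty dz\,z^{a-1}K_b(z)^2=2^{a-3}\,\frac{\Gamma(a/2)^2\,\Gamma(a/2+b)\,\Gamma(a/2-b)}{\Gamma(a)}\ ,\qquad a>2|b|\ ,\nn
\end{align}
with $a=2d$ and $b=d/2$ gives
\begin{align}
I=\frac{2^{d-1}\,\Gamma(d)^2\,\Gamma(3d/2)}{\Gamma(2d)\,\Gamma(d/2)}\ .
\end{align}

Multiplying the equation for $f$ by $z^{d+1}f$ and integrating gives $X+Y=d^2I$. Multiplying it by $z^{d+2}f'$ gives $3dY=(d+2)X$. Hence
\begin{align}
Y-X=-\frac{d^2n}{2d+1}\,I\ .
\label{XY}
\end{align}

Finally, $\int dz\,z^{d+2}ff'=-(d+2)X/2$ and $\int dz\,z^dff'=-dI/2$. Together with (\ref{f1}), these yield
\begin{align}
X+\int_0^\infty dz\,f_1(2zf+df')=\frac{d(Y-X)+nd^2I/4}{d+1}=-\frac{d^2n\,(2d-1)}{4(d+1)(2d+1)}\,I\ .
\label{mu2}
\end{align}

\section{Matrix identities}

Let $E_\alpha$ be an orthonormal basis of traceless symmetric $m\times m$ matrices. For any matrix $Z$, completeness gives
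\begin{align}
\sum_\alpha E_\alpha ZE_\alpha=\frac12\big(Z^T+\mathbf 1\tr Z\big)-\frac Zm\ .
\label{comp}
\end{align}
For $S$ traceless and symmetric, the polynomial $\tr SU^2$ has components $q_{\alpha\beta}=\tr SE_\alpha E_\beta$. These satisfy
\begin{align}
\sum_\beta q_{\alpha\beta}E_\beta=\frac12\{S,E_\alpha\}-\frac{\mathbf 1}m\tr SE_\alpha\ .\nn
\end{align}
Using (\ref{comp}), we find $\sum_{\alpha\beta}q_{\alpha\beta}^2=\lambda_m\tr S^2$.

The same two relations give the result of replacing $U_\alpha U_\beta$ by $\delta_{\alpha\beta}$ or by $q_{\alpha\beta}$:
\begin{align}
\renewcommand{\arraystretch}{1.6}
\begin{array}{c|cc}
&\delta_{\alpha\beta}&q_{\alpha\beta}\\ \hline
\tr J^2U^2&\frac{D_m}m\tr J^2&\lambda_m\tr SJ^2\\
\tr JUJU&\frac{m-2}{2m}\tr J^2&\frac{m-4}{2m}\tr SJ^2
\end{array}\nn
\end{align}
Taking the difference of the rows at $m=n$, we see that $\cK$ has eigenvalue $n/2$ on $\tr\hU^2$ and $n/4$ on $\tr S\hU^2$.

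The polarization of $\cK$ is
\begin{align}
\tfrac14\Big(\big\langle[J_1,U_1],[J_2,U_2]\big\rangle+\big\langle[J_1,U_2],[J_2,U_1]\big\rangle\Big)\ ,\nn
\end{align}
where $\langle Z_1,Z_2\rangle=\tr Z_1^TZ_2$. Its trace over all quadratic polynomials in $\hU$ is therefore
\begin{align}
\operatorname{Tr}\cK=-\frac14\sum_{\alpha\beta}\big\|[E_\alpha,E_\beta]\big\|^2=-\frac{nD_n}4\ .
\label{trK}
\end{align}

\end{document}
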